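\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem,geometry}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathbb F}
\newcommand{\Tt}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\Cst}{\mathrm C^*}
\newcommand{\KMS}{\mathrm{KMS}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\dist}{dist}

\title[Temperatures of equilibrium on Toeplitz algebras]{The possible temperatures of equilibrium on Toeplitz algebras of quasi-lattice ordered groups}
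\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A homomorphism from the positive cone of a quasi-lattice ordered group to $[0,\infty)$ determines a dynamics on each of its twisted Toeplitz algebras. We show that the sets of inverse temperatures at which these systems have equilibrium states are exactly the closed additive subsemigroups of $[0,\infty)$. All of them are obtained by varying the dynamics on two fixed nuclear Toeplitz algebras. Within the interval $[1,2)$, the set where equilibrium exists can be any relatively closed set, and the set where it is not unique can be any $F_\sigma$ subset of it. We also exhibit finitely generated monoids whose inverse temperatures form a Wallach set. These carry the subcritical equilibrium states whose existence was left open by Bruce, Laca, Ramagge and Sims.
\end{abstract}

\maketitle

\section{Introduction}

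Suppose $(G,P)$ is a quasi-lattice ordered group in the sense of Nica \cite{Nica} and $\sigma$ is a circle-valued $2$-cocycle on $P$. The \emph{twisted Toeplitz algebra} $\Tt(P,\sigma)$ is generated by the isometries on $\ell^2(P)$ given by $L_p\delta_q=\sigma(p,q)\delta_{pq}$. Every homomorphism $r$ from $P$ to the additive monoid $[0,\infty)$ determines a dynamics $\alpha^r$ on it, with
\[
\alpha^r_t(L_p)=e^{itr(p)}L_p\qquad(p\in P,\ t\in\RR).
\]
The first two questions about such a system are for which $\beta\geq0$ it has a $\KMS_\beta$ state, and for which $\beta$ this state is unique. We call the set of $\beta\geq 0$ admitting a $\KMS_\beta$ state the \emph{temperature spectrum} of the system.

Afsar, Laca, Ramagge and Sehnem \cite{ALRS} answered both questions for the Toeplitz noncommutative tori $\Tt(\NN^n,\sigma)$. These have $\KMS_\beta$ states for every $\beta>0$, parametrised by the probability measures on a torus that does not depend on $\beta$. For noncommutative monoids the temperature matters. For $\NN\rtimes\NN^\times$, Laca and Raeburn \cite{LR} found no $\KMS_\beta$ state for $\beta<1$, exactly one for $1\leq\beta\leq2$, and a circle of extremal ones for $\beta>2$. Bruce, Laca, Ramagge and Sims \cite{BLRS} then studied general quasi-lattice orders. Under a nondegeneracy assumption on $r$, they proved that there is a unique $\KMS_\beta$ state when $\beta$ is at least the abscissa of convergence $\beta_c$ of the partition function. For finitely generated monoids they showed that a $\KMS_\beta$ state with $0<\beta<\beta_c$ forces $e^{-\beta}$ to be a root of the clique polynomial, and they left open whether such states ever exist.

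Subsequently, Afsar, Larsen and Neshveyev \cite{ALN} expressed the existence of $\KMS_\beta$ states as a system of inequalities, which they reduced to the generators for right-angled Artin monoids. Gazdag, Laca and Larsen \cite{GLL} extended this reduction to Artin monoids of finite type, for which $0$ can be an isolated point of the temperature spectrum. Neshveyev and Stammeier \cite{NS} gave criteria for existence and uniqueness that apply to all right LCM semigroups. These criteria test one system at one temperature, and they do not say which phase diagrams are possible. In all the earlier examples known to us, the positive part of the temperature spectrum of a quasi-lattice order is a half-line or is empty.

For arbitrary $\Cst$-dynamical systems, every closed set of inverse temperatures occurs, by a theorem of Bratteli, Elliott and Herman \cite{BEH}. Christensen and Vaes \cite{CV} realised every closed set containing $0$ by a diagonal flow on a crossed product, using actions of wreath products. Toeplitz systems leave less freedom, because a $\KMS_\beta$ state must take the value $e^{-\beta r(p)}$ on $L_pL_p^*$, and this determines it on the whole diagonal subalgebra.

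We prove three results. The first determines the temperature spectra of Toeplitz systems: they are precisely the closed subsets of $[0,\infty)$ that are closed under addition (Theorem~\ref{thm:main}). For instance, there are systems with equilibrium exactly at $\beta\in\NN$, or at $\beta\in\NN+\sqrt2\,\NN$. The second shows that on the interval $[1,2)$, where addition imposes no constraint, existence and uniqueness obey only the topological restrictions shared by all separable unital $\Cst$-dynamical systems (Theorem~\ref{thm:phase}). For instance, equilibrium can be unique at each irrational $\beta\in[1,2)$ and fail to be unique at each rational one. The third settles the question from \cite{BLRS}: finitely generated monoids can have arbitrarily many subcritical equilibrium temperatures (Theorem~\ref{thm:wallach}).

We begin in Section~\ref{sec:filters} by describing $\KMS_\beta$ states in terms of random filters. This description makes sense for any partially ordered set with conditional joins and an energy function, with no group present. Intersecting two independent random filters adds their inverse temperatures, which gives the necessary condition.

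The converse has two steps. In Section~\ref{sec:finite} we put an energy on a finite Boolean lattice so that equilibrium at $\beta$ amounts to the domination of one convolution semigroup by another at time $\beta$. The first semigroup is concentrated enough to reveal the value of $\beta$, and the second is of compound Poisson type with jumps indexed by the prescribed spectrum. In Section~\ref{sec:wreath} we make these lattices homogeneous without changing their spectra. We do so by building a simply transitive action of an iterated wreath product on an infinite product of copies of a given lattice. Our first two results are assembled in Section~\ref{sec:main}.

Finally, in Section~\ref{sec:wallach} we turn to finitely generated monoids. Our examples come from the groups of Cartwright and Steger \cite{CS}, which act simply transitively on the vertices of affine buildings.

\section{KMS states and random filters}\label{sec:filters}

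All groups and partially ordered sets in this paper are countable. We include $0$ in $\NN$, and we write $\Fin(I)$ for the lattice of finite subsets of a set $I$.

\subsection{Quasi-lattices with an energy}

A \emph{quasi-lattice} is a nonempty partially ordered set $X$ in which any two elements $x,y$ with a common upper bound have a least upper bound $x\vee y$. A \emph{filter} of $X$ is a nonempty directed subset $\omega$ that is hereditary, in the sense that $y\leq x\in\omega$ implies $y\in\omega$. An \emph{energy} on $X$ is an order-preserving function $E\colon X\to\RR$.

\begin{definition}
Let $\beta\geq0$ and $x\in X$. A \emph{$\beta$-filter based at $x$} is a random filter $\omega$ of $X$ such that
\begin{equation}\label{eq:filter}
\Prob(y\in\omega)=e^{-\beta(E(y)-E(x))}\qquad\text{for all }y\geq x.
\end{equation}
We denote by $\Sigma(X,E)$ the set of those $\beta\geq0$ for which there is a $\beta$-filter based at every point of $X$.
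\end{definition}

The filters containing $x$ form a compact subset $\Omega_x$ of $\{0,1\}^X$. Such a filter contains $y$ if and only if $x\vee y$ exists and belongs to it. Hence the clopen sets $\{\omega\in\Omega_x\mid y\in\omega\}$ with $y\geq x$ generate the Borel $\sigma$-algebra of $\Omega_x$. Together with the empty set they are closed under intersections, so \eqref{eq:filter} determines the law of $\omega$.

\begin{lemma}\label{lem:perm}
\begin{enumerate}
\item If there is a $\beta$-filter based at $x$, then there is one based at each $x'\geq x$.
\item Suppose a nonempty subset $Y\subset X$ contains $x\vee y$ whenever $x,y\in Y$ have a common upper bound in $X$. If $\omega$ is a $\beta$-filter of $X$ based at a point of $Y$, then $\omega\cap Y$ is a $\beta$-filter of $Y$. In particular, $\Sigma(X,E)\subset\Sigma(Y,E)$.
\item Let $(X_i,E_i)$ be countably many quasi-lattices with energies, and let $o_i\in X_i$. Give the restricted product $X=\{(x_i)\mid x_i=o_i\text{ for all but finitely many }i\}$ the coordinatewise order and the energy $E(x)=\sum_i(E_i(x_i)-E_i(o_i))$. Then
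\[
\Sigma(X,E)=\bigcap_i\Sigma(X_i,E_i).
\]
For $\beta$ in this set, the $\beta$-filter based at $x$ is $\{y\in X\mid y_i\in\omega_i\text{ for all }i\}$, where the $\omega_i$ are independent $\beta$-filters based at the $x_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), condition on the event $x'\in\omega$. For (2), note that a filter contains the join of any two of its elements, so that $\omega\cap Y$ is directed. In (3), the set described is a filter, and it satisfies \eqref{eq:filter} by independence. This gives one inclusion. The other follows from (2), applied to the set of points that agree with $(o_i)$ outside one coordinate.
\end{proof}

\begin{proposition}\label{pro:semigroup}
The set $\Sigma(X,E)$ is a closed, possibly empty, additive subsemigroup of $[0,\infty)$. It contains $0$ if $X$ is directed.
\end{proposition}

\begin{proof}
The intersection of two filters containing $x$ is a filter containing $x$. If $\omega$ is a $\beta$-filter and $\omega'$ is an independent $\beta'$-filter, both based at $x$, then $\omega\cap\omega'$ is a $(\beta+\beta')$-filter based at $x$. Condition \eqref{eq:filter} passes to weak* limits of probability measures on the compact space $\Omega_x$, so $\Sigma(X,E)$ is closed. If $X$ is directed, then $\omega=X$ is a $0$-filter.
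\end{proof}

\subsection{Twisted Toeplitz algebras}

Let $P$ be a submonoid of a group $G$ with $P\cap P^{-1}=\{e\}$, and write $g\leq h$ when $g^{-1}h\in P$. The pair $(G,P)$ is \emph{quasi-lattice ordered} if $G$ is a quasi-lattice. By left invariance, this is equivalent to the definition in \cite{Nica}. In this case $P$ is a quasi-lattice with least element $e$, and a homomorphism $r\colon P\to[0,\infty)$ is an energy on it. Passing to hereditary closures identifies the space $\Omega$ of filters of $P$ with the space of filters of $G$ that contain $e$.

Let $\sigma$ be a normalised $2$-cocycle on $P$, and let $L$ be the left regular $\sigma$-representation, see \cite[Section~2]{ALRS}. Then $Q_p\coloneqq L_pL_p^*$ is the projection onto $\ell^2(pP)$. Writing $L_q^*L_p=L_q^*Q_qQ_pL_p$, we see that $L_q^*L_p=0$ if $p$ and $q$ have no common upper bound, and that otherwise
\begin{equation}\label{eq:wick}
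L_q^*L_p\in\TT\, L_{q^{-1}(p\vee q)}L_{p^{-1}(p\vee q)}^*.
\end{equation}
So the elements $L_pL_q^*$ span a dense subalgebra of $\Tt(P,\sigma)$. The closed span $D$ of the $Q_p$ does not depend on $\sigma$. It is isomorphic to $C(\Omega)$, with $Q_p$ corresponding to the indicator function of $\{\omega\mid p\in\omega\}$, see \cite[Section~6]{Nica}. Compression to the diagonal of $\ell^2(P)$ is a conditional expectation $\Psi\colon\Tt(P,\sigma)\to D$ with $\Psi(L_pL_q^*)=\delta_{p,q}Q_p$.

The dynamics $\alpha^r$ is implemented by the unitaries $\delta_p\mapsto e^{itr(p)}\delta_p$. A $\KMS_\beta$ state is an $\alpha^r$-invariant state $\varphi$ with $\varphi(ab)=\varphi(b\,\alpha^r_{i\beta}(a))$ for all analytic $a$ and all $b$. Taking adjoints and products shows that it suffices to check this identity for $a=L_p$. The identity gives $\varphi(Q_p)=e^{-\beta r(p)}$, so negative $\beta$ cannot occur unless $r=0$.

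For trivial $\sigma$ the next result is known, see \cite{BLRS,ALN,NS}. We include the proof to show that the cocycle plays no role.

\begin{proposition}\label{pro:kms}
The temperature spectrum of $(\Tt(P,\sigma),\alpha^r)$ is $\Sigma(P,r)$. If $\inf_{p\neq e}r(p)>0$, then the $\KMS_\beta$ state is unique for each $\beta>0$ in $\Sigma(P,r)$.
\end{proposition}

\begin{proof}
The restriction of a $\KMS_\beta$ state to $D$ is the law of a $\beta$-filter based at $e$, so $\beta\in\Sigma(P,r)$ by Lemma~\ref{lem:perm}(1). Conversely, let $\psi$ be the state of $D$ given by such a law, and put $\varphi=\psi\circ\Psi$. This state is invariant. Since $L_pQ_qL_p^*=Q_{pq}$, we have $\psi(L_pdL_p^*)=e^{-\beta r(p)}\psi(d)$ for $d\in D$. Let $b=L_sL_t^*$. If $st^{-1}\neq p^{-1}$, then $L_pb$ and $bL_p$ have zero diagonal. If $st^{-1}=p^{-1}$, then both lie in $D$, and $L_pb=Q_pL_pb=L_pbQ_p=L_p(bL_p)L_p^*$. In either case $\varphi(L_pb)=e^{-\beta r(p)}\varphi(bL_p)$, so $\varphi$ is a $\KMS_\beta$ state.

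Suppose now that $r(p)\geq\delta>0$ for $p\neq e$, and that $\varphi$ is a $\KMS_\beta$ state with $\beta>0$. Put $c=\sup_{p\neq q}|\varphi(L_pL_q^*)|$. Taking adjoints, we may restrict the supremum to $p\neq e$. Then
\[
|\varphi(L_pL_q^*)|=e^{-\beta r(p)}|\varphi(L_q^*L_p)|\leq e^{-\beta\delta}c,
\]
because the two subscripts on the right of \eqref{eq:wick} are different. Hence $c=0$, and $\varphi$ is determined by its restriction to $D$.
\end{proof}

We write $\Tt(P)$ when $\sigma$ is trivial. If $G$ is amenable, then $\Tt(P)$ coincides with the full semigroup $\Cst$-algebra of $P$ \cite[Section~4]{Nica}, and it is nuclear \cite{Li}. It is the $\Cst$-algebra of the groupoid obtained by restricting to $\Omega$ the translation action of $G$ on its filters. By \cite[Corollary~2.4]{NS}, the measure on $\Omega$ given by a $\KMS_\beta$ state comes from only one such state if and only if almost every point has trivial isotropy. We record this in our notation.

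\begin{proposition}[Neshveyev--Stammeier]\label{pro:NS}
Suppose $G$ is amenable and $0<\beta\in\Sigma(P,r)$. Let $\omega$ be the $\beta$-filter based at $e$, regarded as a filter of $G$. Then $(\Tt(P),\alpha^r)$ has a unique $\KMS_\beta$ state if and only if $\Prob(g\omega=\omega)=0$ for every $g\in G\setminus\{e\}$.
\end{proposition}

\section{Equilibrium on finite lattices}\label{sec:finite}

Let $\Lambda$ be a finite lattice with least element $0$. For a real function $h$ on $\Lambda$, which we view as a signed measure, put $\hat h(x)=\sum_{y\geq x}h(y)$. The map $h\mapsto\hat h$ is triangular, hence bijective. The filters of $\Lambda$ are the intervals $[0,y]$. So if $E(0)=0$, then
\begin{equation}\label{eq:finite}
\beta\in\Sigma(\Lambda,E)\quad\Longleftrightarrow\quad\text{the function $h$ with $\hat h=e^{-\beta E}$ is nonnegative},
\end{equation}
and in that case $h(y)=\Prob(\omega=[0,y])$. In particular, the spectrum of a two-point lattice is $[0,\infty)$.

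\subsection{Domination of convolution semigroups}

Let $B_n$ be the lattice of subsets of $\{1,\dots,n\}$. We convolve measures on $B_n$ with respect to intersection, and we take exponentials in this convolution algebra. The unit is the point mass at $\{1,\dots,n\}$, and $\widehat{h*h'}=\hat h\,\hat h'$. For $t>0$ consider the probability measure
\[
\mu_t(A)=e^{-t|A|}(1-e^{-t})^{n-|A|}\qquad(A\in B_n).
\]
Then $\hat\mu_t(A)=e^{-t|A|}$, so that $\mu_s*\mu_t=\mu_{s+t}$.

\begin{lemma}\label{lem:net}
For each nonempty compact set $C\subset(0,\infty)$ there is a constant $M$ with the following property. For every $n\geq1$ there is a set $F\subset C$ with $|F|\leq Mn$ such that the measure $\lambda=M\sum_{s\in F}\mu_s$ on $B_n$ satisfies $\mu_\beta\leq\beta\lambda$ for all $\beta\in C$.
\end{lemma}

\begin{proof}
Let $c=\min C$ and $R=\max\{1,(e^c-1)^{-1}\}$. For $t\geq c$ we have
\[
\Big|\frac{d}{dt}\log\mu_t(A)\Big|=\Big|\frac{n-|A|}{e^t-1}-|A|\Big|\leq Rn.
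\]
Let $F$ consist of one point from each nonempty set $C\cap[i/n,(i+1)/n)$ with $i\in\NN$. For each $\beta\in C$ there is then an $s\in F$ with $\mu_\beta\leq e^R\mu_s$. So $M=\max\{e^R/c,\,1+\max C\}$ works.
\end{proof}

Next we encode a comparison of two convolution semigroups in a single energy. Suppose $\xi_\beta$ and $\eta_\beta$, for $\beta>0$, are positive measures on $B_n$ with $\hat\xi_\beta=(\hat\xi_1)^\beta>0$ and $\hat\eta_\beta=(\hat\eta_1)^\beta>0$. For $A\in B_n$ write $A^+=A\cup\{n+1\}$, and define functions on $B_{n+1}$ by
\begin{equation}\label{eq:layers}
\begin{aligned}
h_\beta(A^+)&=\xi_\beta(A),&\qquad h_\beta(A)&=\eta_\beta(A)-\xi_\beta(A),\\
f(A^+)&=\hat\xi_1(A),& f(A)&=\hat\eta_1(A).
\end{aligned}
\end{equation}
Then $\hat h_\beta=f^\beta$, and $h_\beta\geq0$ if and only if $\xi_\beta\leq\eta_\beta$.

\begin{proposition}\label{pro:gap}
Let $S\subset[0,\infty)$ be a closed additive submonoid, and suppose $\gamma>0$ is not in $S$. Then there are $n\geq1$ and an energy $E$ on $B_{n+1}$ such that
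\[
S\subset\Sigma(B_{n+1},E),\qquad\gamma\notin\Sigma(B_{n+1},E),
\]
and $E(y)\geq E(x)+1$ whenever $x<y$.
\end{proposition}

\begin{proof}
We may replace $S$ by the closed submonoid $S\cup[\gamma+1,\infty)$. A submonoid with arbitrarily small positive elements is dense, so $S$ has a least positive element $c$. The compact set $C=S\cap[c,2\gamma+2]$ generates $S$ as a monoid. Take $M$, $F$ and $\lambda$ from Lemma~\ref{lem:net}, and apply \eqref{eq:layers} to
\[
\xi_\beta=e^{-\beta}\mu_{2\beta},\qquad\eta_\beta=\mu_\beta*\exp(\beta\lambda).
\]
The function $E=\log f(\emptyset)-\log f$ is given by
\[
E(A)=|A|+M\sum_{s\in F}(1-e^{-s|A|}),\qquad E(A^+)=2|A|+M|F|+1,
\]
so it increases by at least $1$ when a point is added to a set. By \eqref{eq:finite}, a positive $\beta$ lies in $\Sigma(B_{n+1},E)$ if and only if $\xi_\beta\leq\eta_\beta$. For $\beta\in C$ we have
\[
\xi_\beta\leq\mu_\beta*\mu_\beta\leq\mu_\beta*\beta\lambda\leq\eta_\beta.
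\]
Hence $S\subset\Sigma(B_{n+1},E)$ for every $n$, by Proposition~\ref{pro:semigroup}.

It remains to show that $\xi_\gamma\leq\eta_\gamma$ fails for large $n$. Expanding the exponential gives
\begin{equation}\label{eq:poisson}
\eta_\gamma=\sum_{j=0}^\infty\frac{(\gamma M)^j}{j!}\sum_{s_1,\dots,s_j\in F}\mu_{\gamma+s_1+\dots+s_j}.
\end{equation}
All the subscripts on the right lie in the closed set $\gamma+S$, which does not contain $2\gamma$. Put $\theta=e^{-2\gamma}$ and consider the relative entropy
\[
I(t)=\theta\log\frac{\theta}{e^{-t}}+(1-\theta)\log\frac{1-\theta}{1-e^{-t}}\qquad(t>0).
\]
It is continuous, it is positive for $t\neq2\gamma$, and $I(t)/t\to\theta$ as $t\to\infty$. So there is $\kappa>0$ with $I(t)\geq2\kappa t$ for all $t\in\gamma+S$. Choose $A\in B_n$ with $|A|=\lfloor\theta n\rfloor$. For $t\geq\gamma$ we have
\[
\log\frac{\mu_t(A)}{\mu_{2\gamma}(A)}\leq-nI(t)+|2\gamma-t|+\Big|\log\frac{1-e^{-t}}{1-\theta}\Big|\leq-nI(t)+bt,
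\]
where $b$ depends only on $\gamma$. Thus $\mu_t(A)\leq e^{-\kappa nt}\mu_{2\gamma}(A)$ for all $t\in\gamma+S$ once $n\geq b/\kappa$. Substituting in \eqref{eq:poisson} and using $|F|\leq Mn$, we obtain
\[
\frac{\eta_\gamma(A)}{\mu_{2\gamma}(A)}\leq\exp\big(-\kappa n\gamma+\gamma M^2ne^{-\kappa nc}\big).
\]
The right-hand side tends to $0$ as $n\to\infty$, whereas $\xi_\gamma(A)/\mu_{2\gamma}(A)=e^{-\gamma}$.
\end{proof}

\begin{corollary}\label{cor:fin}
For every closed additive submonoid $S\subset[0,\infty)$ there is an energy $E_S$ on $\Fin(\NN)$ such that $\Sigma(\Fin(\NN),E_S)=S$ and $E_S(y)\geq E_S(x)+1$ whenever $x<y$.
\end{corollary}

\begin{proof}
The complements of the spectra provided by Proposition~\ref{pro:gap} form an open cover of $[0,\infty)\setminus S$. Choose a countable subcover. Take the corresponding Boolean lattices, together with infinitely many two-point lattices with energy values $0$ and $1$, and form their restricted product with respect to the least elements. This product is isomorphic to $\Fin(\NN)$, and Lemma~\ref{lem:perm}(3) applies.
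\end{proof}

\subsection{The probability of the trivial filter}

The rest of this section is needed only for Theorem~\ref{thm:phase}. Suppose $(\Lambda,E)$ has a least element $0$, and let $\omega$ be the $\beta$-filter based at $0$. For $\beta\in\Sigma(\Lambda,E)$ we put
\[
m_\Lambda(\beta)=\Prob(\omega\neq\{0\}),\qquad\Phi_\Lambda(\beta)=-\log(1-m_\Lambda(\beta))\in[0,\infty].
\]
By Lemma~\ref{lem:perm}(3), $\Phi$ is additive over restricted products taken with respect to the least elements. We first show that $m_\Lambda$ can have its maximum in any prescribed subinterval of $[1,2)$.

\begin{lemma}\label{lem:bump}
Let $1\leq a<b<2$. There is a finite lattice $\Lambda$ with an energy $E$ such that $[1,\infty)\subset\Sigma(\Lambda,E)$ and
\[
\max_{[1,3]\setminus(a,b)}m_\Lambda<\max_{[1,3]}m_\Lambda<1.
\]
\end{lemma}

\begin{proof}
Take $\lambda$ from Lemma~\ref{lem:net} for $C=[1,3]$. Its total mass is $O(n)$. Fix $d>2/(2-b)$ and put $\varepsilon=n^{-d}$, so that $n^2\varepsilon^2=o(\varepsilon^b)$ as $n\to\infty$. Apply \eqref{eq:layers} to
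\[
\xi_\beta=\varepsilon^\beta\mu_\beta,\qquad\eta_\beta=\exp(\beta\varepsilon\lambda).
\]
For $\beta\in[1,3]$ we have $\xi_\beta\leq\beta\varepsilon\lambda\leq\eta_\beta$, and so $h_\beta\geq0$.

Fix $a<a'<b'<b$ and consider the sets
\[
Y_0=\{A\in B_n\mid|A|>e^{-a'}n\},\qquad Y=\{A\in B_n\mid e^{-b'}n<|A|\leq e^{-a'}n\}.
\]
Then $\UU=Y_0\cup\{A^+\mid A\in Y_0\cup Y\}$ is an upward closed subset of $B_{n+1}$ that does not contain $\emptyset$. Uniformly for $\beta\in[1,3]$,
\[
u(\beta)\coloneqq h_\beta(\UU)=\eta_\beta(Y_0)+\xi_\beta(Y)=1+\beta\varepsilon\lambda(Y_0)+\varepsilon^\beta\mu_\beta(Y)+O(n^2\varepsilon^2),
\]
and therefore
\[
\frac{\log u(\beta)}{\beta}=\varepsilon\lambda(Y_0)+\frac{\varepsilon^\beta\mu_\beta(Y)}{\beta}+o(\varepsilon^b).
\]
The first term on the right does not depend on $\beta$. By Hoeffding's inequality, $\mu_\beta(Y)$ is exponentially small in $n$, uniformly on $[1,3]\setminus(a,b)$, so the second term is $o(\varepsilon^b)$ there. At $\beta=(a'+b')/2$ we have $\mu_\beta(Y)\to1$, so the second term is eventually at least $\varepsilon^b/4$. We can thus fix $n$ so that the maximum $c_0$ of $\beta^{-1}\log u(\beta)$ over $[1,3]$ is attained only in $(a,b)$. Then $e^{-c_0\beta}u(\beta)$ has maximum $1$ on $[1,3]$, attained only in $(a,b)$. For $c$ slightly larger than $c_0$, the function $e^{-c\beta}u(\beta)$ satisfies the two inequalities required of $m_\Lambda$.

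The set $\Lambda=\{\emptyset\}\cup\UU$ is closed under unions, so it is a finite lattice. Put $E(\emptyset)=0$ and $E=c-\log f$ on $\UU$. For $\beta\in[1,3]$, let $k_\beta$ be the probability measure on $\Lambda$ that agrees with $e^{-c\beta}h_\beta$ on $\UU$. Since $\UU$ is upward closed, $\hat k_\beta=e^{-\beta E}$. This shows that $E$ is order preserving, that $[1,3]\subset\Sigma(\Lambda,E)$, and that $m_\Lambda(\beta)=e^{-c\beta}u(\beta)$ on $[1,3]$. Proposition~\ref{pro:semigroup} gives $[1,\infty)\subset\Sigma(\Lambda,E)$.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $C\subset[1,2]$ and $C'\subset[1,2)$ be disjoint compact sets with $C\neq\emptyset$, and let $\delta>0$. There is a finite lattice $\Lambda$ with an energy $E$ such that $[1,\infty)\subset\Sigma(\Lambda,E)$, the function $\Phi_\Lambda$ is finite on $[1,2]$, and
\[
\Phi_\Lambda\leq\delta\ \text{ on }C,\qquad\Phi_\Lambda\geq1\ \text{ on }C'.
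\]
\end{lemma}

\begin{proof}
Fix $\gamma\in C'$. Choose $b\in(\gamma,2)$ with $b/\gamma\leq3/2$, so close to $\gamma$ that $\theta C$ misses $(\gamma,b)$ for every $\theta\in[1,b/\gamma]$. Apply Lemma~\ref{lem:bump} to the interval $(\gamma,b)$, and let $\theta\gamma\in(\gamma,b)$ be a point where the maximum is attained. Multiplying the energy by $\theta$ replaces $m_\Lambda(\beta)$ by $m_\Lambda(\theta\beta)$. We obtain a finite lattice $\Gamma$ whose spectrum contains $[1,\infty)$, with $m_\Gamma<1$ on $[1,2]$ and
\[
\max_Cm_\Gamma<m_0<m_\Gamma(\gamma)
\]
for some number $m_0$. The function $m_\Gamma$ is continuous by \eqref{eq:finite}, so $V_\gamma=\{\beta\in[1,2]\mid m_\Gamma(\beta)>m_0\}$ is a neighbourhood of $\gamma$ in $[1,2]$.

The subset $\Gamma_N=\{0\}\cup(\Gamma\setminus\{0\})^N$ of $\Gamma^N$ is closed under joins. By Lemma~\ref{lem:perm}, its spectrum contains $[1,\infty)$ and $m_{\Gamma_N}=m_\Gamma^N$. The product of $\lceil m_0^{-N}\rceil$ copies of $\Gamma_N$ has
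\[
\Phi=-\lceil m_0^{-N}\rceil\log(1-m_\Gamma^N).
\]
This function is finite on $[1,2]$, it is at least $1$ on $V_\gamma$, and it tends to $0$ uniformly on $C$ as $N\to\infty$. Now cover $C'$ by finitely many sets $V_\gamma$, and take the product of the corresponding lattices for a large $N$.
\end{proof}

\begin{proposition}\label{pro:trivial}
Let $U\subset[1,2)$ be an $F_\sigma$ set. There is a lattice $\Lambda$ with a least element and an energy $E$ such that $\{0\}\cup[1,\infty)\subset\Sigma(\Lambda,E)$ and, for $\beta\in[1,2)$, the $\beta$-filter based at $0$ equals $\{0\}$ with positive probability if and only if $\beta\in U$.
\end{proposition}

\begin{proof}
Write $U\cup\{2\}$ as an increasing union of compact sets $C_j$ containing $2$, and let $d_j(\beta)=\dist(\beta,C_j)$. For $j,k\in\NN$, apply Lemma~\ref{lem:separate} with $\delta=2^{-j-k}$ to
\begin{align*}
C_{jk}&=\{\beta\in[1,2]\mid d_j(\beta)=0\text{ or }d_j(\beta)\geq2^{1-k}\},\\
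C'_{jk}&=\{\beta\in[1,2]\mid2^{-k-1}\leq d_j(\beta)\leq2^{-k}\}.
\end{align*}
Let $\Lambda$ be the restricted product of the resulting lattices $\Lambda_{jk}$, so that $\Phi_\Lambda=\sum_{j,k}\Phi_{\Lambda_{jk}}$. If $\beta\in U$, then $\beta\in C_{jk}$ for all but finitely many pairs $(j,k)$, and the sum is finite. If $\beta\in[1,2)\setminus U$, then for each $j$ there is a $k$ with $\beta\in C'_{jk}$, and the sum is infinite.
\end{proof}

\section{Quasi-lattice orders on iterated wreath products}\label{sec:wreath}

In a quasi-lattice ordered group, the order and the energy look the same from every point. The lattices of Section~\ref{sec:finite} have no such symmetry. We create it by a version of the Eilenberg swindle: shifting the sequence $(\dots,y,y,o,o,\dots)$ by one place changes exactly one entry from $o$ to $y$.

Given a group $G_0$, we put
\[
G_{k+1}=G_k\wr\ZZ=\Big(\bigoplus_{\ZZ}G_k\Big)\rtimes\ZZ,\qquad G_\infty=\bigcup_kG_k,
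\]
where $G_k$ is embedded in $G_{k+1}$ as the summand with index $0$. We write $W$ for the group $G_\infty$ obtained from the trivial group. Starting from $G_0=\ZZ$ gives the same group. Since $W$ is an increasing union of solvable groups, it is amenable.

\begin{lemma}\label{lem:transitive}
Suppose $G_0$ acts freely, but not transitively, on a countable set $X_0$, and let $o_0\in X_0$. There are points $o_k,y_k\in X_k$, where
\[
X_{k+1}=\{(x_n)\in X_k^{\ZZ}\mid x_n=y_k\text{ for }n\ll0\text{ and }x_n=o_k\text{ for }n\gg0\},
\]
and $G_k$-equivariant embeddings $X_k\subset X_{k+1}$, such that $G_\infty$ acts freely and transitively on $X_\infty=\bigcup_kX_k$.
\end{lemma}

\begin{proof}
Suppose $G_k$ acts freely and not transitively on $X_k$, and take any $y_k\notin G_ko_k$. Let $t$ be the generator of $\ZZ$ in $G_{k+1}$. An element $g=(g_n)t^j$ acts on $X_{k+1}$ by
\[
(gx)_n=g_nx_{n-j}.
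\]
We identify $x\in X_k$ with the sequence that has entry $x$ at $n=0$, entry $y_k$ at each $n<0$, and entry $o_k$ at each $n>0$. This embedding is $G_k$-equivariant. We let $o_{k+1}$ be the image of $o_k$. Then
\begin{equation}\label{eq:swindle}
t\,o_{k+1}=y_k\qquad\text{in }X_{k+1}.
\end{equation}

To see that the action of $G_{k+1}$ is free, suppose $gx=x$. If $j\neq0$, then the entries $x_{nj}$ for $n\in\ZZ$ all lie in one $G_k$-orbit. This is impossible, because they include both $y_k$ and $o_k$. So $j=0$, and then each $g_n$ is trivial. The action is not transitive. Indeed, for $x$ in the orbit of $o_{k+1}$ the set $\{n\mid x_n\in G_ko_k\}$ is a half-line, and this fails for the sequence obtained from $o_{k+1}$ by putting $y_k$ at $n=1$. So the construction can be continued, and $G_\infty$ acts freely on $X_\infty$ however the $y_k$ are chosen.

It remains to make the choices. Fix a surjection $k\mapsto(a_k,b_k)$ of $\NN$ onto $\NN^2$ with $a_k\leq k$, and enumerate each countable set $X_k$, with repetitions allowed, as soon as it is constructed. At stage $k$, let $y_k$ be the $b_k$-th element of $X_{a_k}\subset X_k$ if this element lies outside $G_ko_k$, and let it be any element outside $G_ko_k$ otherwise. By \eqref{eq:swindle}, every element of $X_\infty$ then lies in the orbit of $o_0$.
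\end{proof}

\begin{proposition}\label{pro:homogeneous}
Suppose $G_0$ acts freely, but not transitively, by order automorphisms of a quasi-lattice $X_0$, and let $o_0\in X_0$. There is a quasi-lattice order $(G_\infty,P)$ for which $G_\infty$ is order isomorphic to a restricted product of copies of $X_0$. Moreover, each $G_0$-invariant energy $E_0$ on $X_0$ determines a homomorphism $r\colon P\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item $\Sigma(P,r)=\Sigma(X_0,E_0)$.
\item If $E_0(y)\geq E_0(x)+\delta$ whenever $x<y$, then $r(p)\geq\delta$ for all $p\in P\setminus\{e\}$.
\end{enumerate}
Suppose in addition that $0<\beta\in\Sigma(P,r)$, and let $\omega\subset G_\infty$ be the $\beta$-filter based at $e$.
\begin{enumerate}[resume]
\item If $g\in G_0$ fixes the $\beta$-filter of $X_0$ based at $o_0$ with positive probability, then $\Prob(g\omega=\omega)>0$.
\item Assume that $E_0$ is unbounded on $\{y\mid y\geq x\}$ for each $x\in X_0$, and that each nontrivial element of $G_0$ fixes the $\beta$-filter based at any point of $X_0$ with probability zero. Then $\Prob(g\omega=\omega)=0$ for all $g\in G_\infty\setminus\{e\}$.
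\end{enumerate}
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:transitive}. By induction, $X_k$ is the restricted product of copies of $X_0$ indexed by $\ZZ^k$, with respect to the coordinates of $o_k$. The inductive step uses only that $y_k$ and $o_k$ differ in finitely many coordinates. The embedding $X_k\subset X_{k+1}$ identifies $\ZZ^k$ with $\ZZ^k\times\{0\}$ and fills the new coordinates with those of $o_{k+1}$. So $X_\infty$ is a restricted product of copies of $X_0$, with respect to the common image $o$ of the points $o_k$. We give $X_k$ and $X_\infty$ the order and the energy $E$ of Lemma~\ref{lem:perm}(3).

An element of $G_k$ permutes the coordinates indexed by $\ZZ^k$, applies elements of $G_0$ to them, and leaves the other coordinates alone. So $G_\infty$ acts by order automorphisms, and $E(gx)-E(gy)=E(x)-E(y)$. Since $E(o)=0$, the function $r(g)=E(go)$ is a homomorphism on $G_\infty$. Put
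\[
P=\{g\in G_\infty\mid go\geq o\}.
\]
The action is free and transitive, so $P\cap P^{-1}=\{e\}$ and $g\mapsto go$ is an order isomorphism of $G_\infty$ onto $X_\infty$. Hence $(G_\infty,P)$ is quasi-lattice ordered. Note that $P$ does not depend on $E_0$. A $\beta$-filter based at $o$ can be translated to any other point, so $\Sigma(P,r)=\Sigma(X_\infty,E)$. Part (1) now follows from Lemma~\ref{lem:perm}(3), and part (2) follows from the formula for $E$.

By the same lemma, $\omega$ is the product of the $\beta$-filter of $X_k$ based at $o_k$ and a filter in the remaining coordinates. An element of $G_k$ fixes $\omega$ exactly when it fixes the first factor. With $k=0$ this gives (3).

For (4), it suffices to show that each nontrivial element of $G_k$ fixes the $\beta$-filter based at any point of $X_k$ with probability zero. We argue by induction on $k$. The $\beta$-filter based at $x\in X_{k+1}$ is the product of independent $\beta$-filters $\omega_n$ of $X_k$ based at the $x_n$. It is fixed by $g=(g_n)t^j$ exactly when $\omega_n=g_n\omega_{n-j}$ for all $n$. If $j=0$ and $g\neq e$, then some $g_n$ is nontrivial, and the inductive hypothesis applies. Suppose $j\neq0$. For large $n$ we have $g_n=e$ and $x_n=o_k$, so the $\omega_n$ are eventually identically distributed. Their common law is not a point mass, because $\beta>0$ and the energy is unbounded above $o_k$. Hence the probability that they are eventually $j$-periodic is zero.
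\end{proof}

\section{Main results}\label{sec:main}

We can now describe the temperature spectra of all twisted Toeplitz systems.

\begin{thm}\label{thm:main}
For a subset $S\subset[0,\infty)$ the following are equivalent.
\begin{enumerate}
\item There are a quasi-lattice ordered group $(G,P)$, a $2$-cocycle $\sigma$ on $P$ and a homomorphism $r\colon P\to[0,\infty)$ such that $S$ is the temperature spectrum of $(\Tt(P,\sigma),\alpha^r)$.
\item $S$ is closed and $S+S\subset S$.
\end{enumerate}
Moreover, the amenable group $W$ has a lattice order $P_0$ and a quasi-lattice order $P_1$ with the following property. Suppose $S$ satisfies \textup{(2)}, and let $P=P_0$ if $0\in S$ and $P=P_1$ otherwise. Then there is a homomorphism $r\colon P\to[0,\infty)$ such that, for every $\sigma$, the system $(\Tt(P,\sigma),\alpha^r)$ has temperature spectrum $S$ and a unique $\KMS_\beta$ state for each $\beta\in S\setminus\{0\}$.
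\end{thm}

\begin{proof}
That (1) implies (2) follows from Propositions~\ref{pro:semigroup} and~\ref{pro:kms}.

Let $V=\{0,a,b\}$ be the quasi-lattice with least element $0$ in which $a$ and $b$ have no common upper bound. Let $P_0$ and $P_1$ be given by Proposition~\ref{pro:homogeneous} for the trivial group acting on $\Fin(\NN)$ and on $\Fin(\NN)\times V$, respectively. A restricted product of lattices is a lattice, so $P_0$ is a lattice order.

Suppose $S$ satisfies (2). If $0\in S$, we give $\Fin(\NN)$ the energy $E_S$ of Corollary~\ref{cor:fin}. If $0\notin S$, we let $s=\min S$, or $s=1$ when $S$ is empty. Give $V$ the energy that is $0$ at $0$ and $s^{-1}\log2$ at $a$ and $b$. Then $V$ has a $\beta$-filter based at $0$ exactly when $2\cdot2^{-\beta/s}\leq1$, so its spectrum is $[s,\infty)$. With the energy $E_{S\cup\{0\}}$ on the first factor, $\Fin(\NN)\times V$ has spectrum $(S\cup\{0\})\cap[s,\infty)=S$.

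In both cases, Proposition~\ref{pro:homogeneous} gives a homomorphism $r$ with $\Sigma(P,r)=S$ and $\inf_{p\neq e}r(p)>0$. Proposition~\ref{pro:kms} completes the proof.
\end{proof}

As a consequence, the simplices found in \cite{ALRS} can be placed over any of these spectra.

\begin{corollary}
Let $S$, $P$ and $r$ be as in the last part of Theorem~\ref{thm:main}. Let $\Theta$ be an antisymmetric real $d\times d$ matrix, put $\sigma_\Theta(x,y)=e^{-\pi i\langle x,\Theta y\rangle}$, and let $m$ be the rank of $\{x\in\ZZ^d\mid\Theta x\in\ZZ^d\}$. Pull $r$ and $\sigma_\Theta$ back to $P\times\NN^d$. For $\beta>0$, the $\KMS_\beta$ simplex of $(\Tt(P\times\NN^d,\sigma_\Theta),\alpha^r)$ is affinely homeomorphic to the space of probability measures on $\TT^m$ if $\beta\in S$, and it is empty otherwise.
\end{corollary}

\begin{proof}
The algebra is $\Tt(P)\otimes\Tt(\NN^d,\sigma_\Theta)$, and the dynamics is trivial on the second factor. If $\varphi$ is a $\KMS_\beta$ state and $b\geq0$, then $\varphi(\,\cdot\otimes b)$ is a positive functional on $\Tt(P)$ satisfying the $\KMS_\beta$ condition. Hence $\beta\in S$ and $\varphi=\varphi_\beta\otimes\tau$, where $\varphi_\beta$ is the unique $\KMS_\beta$ state of $\Tt(P)$ and $\tau$ is a tracial state. Conversely, every such product is a $\KMS_\beta$ state. The tracial states of $\Tt(\NN^d,\sigma_\Theta)$ correspond to the probability measures on $\TT^m$ by \cite[Lemma~4.3 and Propositions~4.6 and~4.7]{ALRS}.
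\end{proof}

We turn to uniqueness. For any dynamics on a separable unital $\Cst$-algebra, a weak* limit of $\KMS_{\beta_i}$ states with $\beta_i\to\beta$ is a $\KMS_\beta$ state. So the set of $\beta$ admitting a $\KMS_\beta$ state is closed, and so is the set of $\beta$ admitting two such states that differ by at least $1/k$ at a given element. Hence the set where uniqueness fails is $F_\sigma$. On $[1,2)$ these are the only restrictions on Toeplitz systems, and rescaling $r$ gives the same conclusion on any interval $[a,2a)$ with $a>0$.

\begin{thm}\label{thm:phase}
Let $K$ be a relatively closed subset of $[1,2)$, and let $U\subset K$ be an $F_\sigma$ set. There are a quasi-lattice order $(W,P)$ and a homomorphism $r\colon P\to[0,\infty)$ such that, for $\beta\in[1,2)$, the system $(\Tt(P),\alpha^r)$ has
\begin{enumerate}
\item no $\KMS_\beta$ state if $\beta\notin K$;
\item exactly one $\KMS_\beta$ state if $\beta\in K\setminus U$;
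\item more than one $\KMS_\beta$ state if $\beta\in U$.
\end{enumerate}
\end{thm}

\begin{proof}
The set $S=\{0\}\cup K\cup[2,\infty)$ is a closed submonoid of $[0,\infty)$. Take $E_S$ from Corollary~\ref{cor:fin} and $(\Lambda,E)$ from Proposition~\ref{pro:trivial}. The subset
\[
\Lambda'=\{(x,A)\in\Lambda\times\Fin(\ZZ)\mid A=\emptyset\text{ if }x=0\}
\]
is closed under joins. Consider the quasi-lattice $X_0=\Fin(\NN)\times\Lambda'\times\ZZ$, where $\ZZ$ has its usual order, with the energy
\[
E_0(B,x,A,l)=E_S(B)+E(x)+|A|.
\]
The last factor has zero energy, so its $\beta$-filter is all of $\ZZ$ for every $\beta$. Lemma~\ref{lem:perm} gives $\Sigma(X_0,E_0)=S$. The group $G_0=\ZZ$ acts on $X_0$ by
\[
j\cdot(B,x,A,l)=(B,x,A+j,l+j).
\]
This action is free and not transitive, and it preserves the order and the energy. Let $P\subset W$ and $r$ be given by Proposition~\ref{pro:homogeneous} with $o_0=(\emptyset,0,\emptyset,0)$. Then $\Sigma(P,r)=S$, so a $\KMS_\beta$ state with $\beta\in[1,2)$ exists if and only if $\beta\in K$.

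Let $\beta\in K$. An element of $G_0$ fixes a $\beta$-filter of $X_0$ exactly when it fixes its component in $\Lambda'$. By Lemma~\ref{lem:perm}, the $\beta$-filter of $\Lambda'$ based at $(x,A)$ is
\[
\omega'=\big(\omega_\Lambda\times\Fin(A\cup R)\big)\cap\Lambda',
\]
where $\omega_\Lambda$ is the $\beta$-filter of $\Lambda$ based at $x$, and the random set $R$ contains each integer independently with probability $e^{-\beta}$. If $\omega_\Lambda=\{0\}$, then $\omega'=\{(0,\emptyset)\}$ is fixed by $G_0$. If $\omega_\Lambda\neq\{0\}$, then $\omega'$ determines the set $A\cup R$, which is almost surely not periodic.

If $\beta\in U$, the first alternative has positive probability at the base point $o_0$. So Proposition~\ref{pro:homogeneous}(3) and Proposition~\ref{pro:NS} show that the $\KMS_\beta$ state is not unique. If $\beta\in K\setminus U$, the second alternative holds almost surely at every base point. This is clear when $x\neq0$, and it is Proposition~\ref{pro:trivial} when $x=0$. The factor $\Fin(\NN)$ makes $E_0$ unbounded above every point, so Proposition~\ref{pro:homogeneous}(4) and Proposition~\ref{pro:NS} give uniqueness.
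\end{proof}

\begin{remark}
The behaviour in Theorem~\ref{thm:phase} depends on the spectrum having a gap. Suppose $G$ is amenable and $\Sigma(P,r)=[0,\infty)$, as for $P=\NN^n$. If $\Tt(P)$ has more than one $\KMS_\beta$ state for some $\beta>0$, then the same holds for all larger $\beta$. Indeed, suppose $g\neq e$ fixes the $\beta$-filter with probability $c>0$, and let $0<b\leq\beta$. Take independent filters $\omega_0,\omega_1,\omega_2$ based at $e$ with parameters $\beta-b$, $b$ and $b$. Conditioning on $\omega_0$ and using the Cauchy--Schwarz inequality, we see that $g$ fixes both $\omega_0\cap\omega_1$ and $\omega_0\cap\omega_2$ with probability at least $c^2$. It then fixes their intersection, which is a $(\beta+b)$-filter.
\end{remark}

\begin{remark}
Corollary~\ref{cor:fin} is also a statement about entrywise powers of matrices. On a finite lattice, the matrix $(\hat h(x\vee y))_{x,y}$ is congruent to the diagonal matrix with entries $h(z)$. So for $\beta\geq0$, the entrywise $\beta$-th power of the infinite matrix $(e^{-E_S(A\cup B)})_{A,B}$ is positive semidefinite exactly when $\beta\in S$. In this language, the additivity in Proposition~\ref{pro:semigroup} is the Schur product theorem. The closest earlier result we know is due to Baslingker and Dan \cite{BD}, who found finite matrices whose sets of admissible exponents have arbitrarily many interval components.
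\end{remark}

\section{Subcritical equilibrium for finitely generated monoids}\label{sec:wallach}

Suppose $P$ is finitely generated and $\ell\colon P\to\NN$ is a homomorphism that vanishes only at $e$. The minimal elements of $P\setminus\{e\}$ are called atoms. The \emph{clique polynomial} is $\sum_J(-1)^{|J|}z^{\ell(\vee J)}$, where $J$ runs over the sets of atoms that have a common upper bound. The \emph{critical inverse temperature} $\beta_c$ is the abscissa of convergence of $\sum_pe^{-\beta\ell(p)}$. By \cite{BLRS}, the temperature spectrum contains $[\beta_c,\infty)$, and it meets $(0,\beta_c)$ only in points $\beta$ for which $e^{-\beta}$ is a root of the clique polynomial. In particular, Theorem~\ref{thm:main} cannot hold within this class. We show that such subcritical points do occur.

Let $q$ be a prime power, let $n\geq3$, and put $\OO=\FF_q[[\varpi]]$ and $\mathbb K=\FF_q((\varpi))$. Denote by $\mathcal M$ the set of free $\OO$-submodules of rank $n$ in $\mathbb K^n$. The classes of $\mathcal M$ modulo scalars are the vertices of the building of $\mathrm{PGL}_n(\mathbb K)$. Cartwright and Steger \cite{CS} proved that, for all such $q$ and $n$, there is a subgroup $\Gamma\subset\mathrm{PGL}_n(\mathbb K)$ acting freely and transitively on these classes.

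Let $G$ be the preimage of $\Gamma$ in $\mathrm{GL}_n(\mathbb K)/\OO^\times$. The group $\mathbb K^\times/\OO^\times$ acts freely and transitively on each class, so $G$ acts freely and transitively on $\mathcal M$. Put
\[
P=\{p\in G\mid p\,\OO^n\subset\OO^n\},\qquad\ell(p)=\dim_{\FF_q}(\OO^n/p\,\OO^n).
\]
Then $g\mapsto g\,\OO^n$ identifies $G$ with $\mathcal M$ ordered by reverse inclusion. Hence $(G,P)$ is lattice ordered, with joins given by intersections. The function $\ell$ is the valuation of the determinant, so it is a homomorphism. Composition series show that $P$ is generated by its $(q^n-1)/(q-1)$ elements with $\ell(p)=1$, which are its atoms.

\begin{thm}\label{thm:wallach}
The monoid $P$ has clique polynomial $\prod_{i=0}^{n-1}(1-q^iz)$ and critical inverse temperature $\beta_c=(n-1)\log q$. For every $\sigma$, the temperature spectrum of $(\Tt(P,\sigma),\alpha^\ell)$ is
\[
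\{0,\ \log q,\ 2\log q,\ \dots,\ (n-2)\log q\}\cup[\beta_c,\infty),
\]
and the $\KMS_\beta$ state is unique for each positive $\beta$ in this set. In particular, there are exactly $n-2$ inverse temperatures in $(0,\beta_c)$ that admit a $\KMS$ state.
\end{thm}

\begin{proof}
By Proposition~\ref{pro:kms} it suffices to compute the clique polynomial, $\beta_c$ and $\Sigma(P,\ell)$. Counting submodules by their Hermite normal forms gives
\[
\sum_{p\in P}z^{\ell(p)}=\sum_{k\in\NN^n}\ \prod_{i=1}^n(q^{i-1}z)^{k_i}=\prod_{i=0}^{n-1}\frac1{1-q^iz},
\]
so $\beta_c=(n-1)\log q$. For $\beta>\beta_c$, choose $p\in P$ with probability proportional to $e^{-\beta\ell(p)}$. Then $[e,p]$ is a $\beta$-filter based at $e$.

Next let $k\in\NN$, and choose $v_1,\dots,v_k\in\OO^n$ independently according to Haar measure. The set
\[
\omega=\{p\in P\mid v_1,\dots,v_k\in p\,\OO^n\}
\]
contains $e$, is hereditary, and is closed under joins. It contains a given $p$ with probability $q^{-k\ell(p)}$. Hence $k\log q\in\Sigma(P,\ell)$.

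To exclude the remaining values, consider the $p\in P$ with $p\,\OO^n\supset\varpi\OO^n$. They form a subset $\Lambda$ that is closed under joins. We identify $\Lambda$ with the lattice of subspaces $V\subset\FF_q^n$ under reverse inclusion, so that $\ell(V)=n-\dim V$. Define
\[
h_z(V)=z^{n-\dim V}\prod_{i=0}^{\dim V-1}(1-q^iz).
\]
For $z=q^{-k}$ this is the probability that $k$ independent uniform vectors in $\FF_q^n$ span $V$. So the identity
\[
\hat h_z(V)=\sum_{V'\subset V}h_z(V')=z^{n-\dim V}
\]
holds for infinitely many $z$. Both sides are polynomials in $z$, so it holds for all $z$. The atoms of $P$ are the hyperplanes in $\Lambda$, and inclusion--exclusion shows that the clique polynomial is $h_z(\FF_q^n)$, as claimed.

Finally, suppose $(k-1)\log q<\beta<k\log q$ with $1\leq k\leq n-1$, and put $z=e^{-\beta}$. If $\dim V=k+1$, then the factor $1-q^kz$ of $h_z(V)$ is negative and all the others are positive. So $\beta\notin\Sigma(\Lambda,\ell)$ by \eqref{eq:finite}, and $\beta\notin\Sigma(P,\ell)$ by Lemma~\ref{lem:perm}(2).
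\end{proof}

For $n=3$ and $q=2$, the monoid has seven generators and clique polynomial $(1-z)(1-2z)(1-4z)$. Its critical inverse temperature is $\log4$, and it has an equilibrium state at $\beta=\log2$.

\begin{remark}
Up to the factor $\log q$, the spectrum in Theorem~\ref{thm:wallach} is a Wallach set. Sets of this form are familiar from the analytic continuation of the holomorphic discrete series \cite{Wallach} and from the theorem of FitzGerald and Horn on entrywise powers \cite{FH}. Scaling measures carried by singular matrices, and products like $h_z(\FF_q^n)$, appear in the analysis of the Connes--Marcolli $\mathrm{GL}_2$-system by Laca, Larsen and Neshveyev \cite{LLN}. The simply transitive groups of \cite{CS} bring this phenomenon into the class of quasi-lattice ordered groups.
\end{remark}

Two problems remain open. We do not know which finite sets can be the subcritical spectrum of a finitely generated monoid. Also, Theorem~\ref{thm:phase} describes the set where uniqueness fails only within an interval $[a,2a)$, and we do not know all its possible shapes on the whole half-line.

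\end{document}
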